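\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bu}{\bs{u}}
\newcommand{\bx}{\bs{x}}
\newcommand{\bn}{\bs{n}}
\newcommand{\bphi}{\bs{\phi}}
\newcommand{\bpsi}{\bs{\psi}}
\newcommand{\bchi}{\bs{\chi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the formulation of the Q4 variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adler's equation Q4 heads the Adler-Bobenko-Suris list, and the Nijhoff-Quispel-Capel (NQC) equation is one of its degenerations. Shi, Zhang and Zhang formulated the NQC variable by a single eigenfunction of a Dbar problem, assuming that this problem is uniquely solvable. We obtain such a formulation for Q4, with no solvability assumption. A scalar Dbar problem on a double cover of the elliptic curve is shown always to have a nonzero solution, and a ratio of two values of this solution satisfies Q4. Conversely, every regular solution of Q4 on $\mathbb{Z}^d$ arises in this way. We derive a linear integral equation and a Cauchy matrix type formula for solitons. We also show that the uniqueness assumption in the NQC case is unnecessary.

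\begin{description}
\item[Keywords:] Q4 equation; NQC equation; eigenfunction; Dbar problem
\item[Mathematics Subject Classification:] 37K60
\end{description}
\end{abstract}

\section{Introduction}

Adler's lattice equation \cite{Adler}, in the parametrisation of \cite{Hiet}, is
\begin{equation}\label{Q4}
\begin{split}
\cQ_{\alpha,\beta}(u,\wt u,\wh u,\wh{\wt u}):={}&s_\alpha(u\wt u+\wh u\wh{\wt u})-s_\beta(u\wh u+\wt u\wh{\wt u})-s_{\alpha-\beta}(u\wh{\wt u}+\wt u\wh u)\\
&+s_\alpha s_\beta s_{\alpha-\beta}(1+u\wt u\wh u\wh{\wt u})=0.
\end{split}
\end{equation}
Here $u=u_{n,m}$, the tilde and hat denote unit shifts in $n$ and $m$, and $\alpha,\beta$ are the spacing parameters. The function $s_\alpha=s(\alpha)$ is Jacobi's $\sqrt{k}\,\mathrm{sn}$ with a rescaled argument (see Sec.\ref{sec-22}). We refer to $u$ as the Q4 variable. Equation \eqref{Q4} is the superposition principle for B\"acklund transformations of the Krichever-Novikov equation. Under the name Q4 it stands at the top of the Adler-Bobenko-Suris (ABS) list \cite{ABS}. Next to it comes Q3$(\delta)$, whose case $\delta=0$ is equivalent to the Nijhoff-Quispel-Capel (NQC) equation \cite{NQC,NAH}.

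The equations below Q4 have been solved by the Cauchy matrix approach \cite{NAH} and by inverse scattering \cite{Butler}. Several of them have been formulated through eigenfunctions \cite{ZZZ,LSZZ} and Dbar problems \cite{SZZ1}. In \cite{SZZ2}, Shi, Zhang and Zhang expressed the NQC variable by a single eigenfunction, which solves an inhomogeneous Dbar problem. Their construction has since been extended to lattice Kadomtsev-Petviashvili type equations \cite{SKZZ}, where unique solvability is proved for separable kernels under a determinant condition. For Q4 one knows a Lax pair \cite{Nijhoff}, a seed solution \cite{AHN}, $N$-soliton solutions obtained by B\"acklund transformations \cite{AN}, and a tau function \cite{Atkinson}. As far as we know, no Dbar or direct linearisation formulation of Q4 has been given. The elliptic lattice KdV system does have a direct linearisation, but it is a different system \cite{NSZ}.

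Our first aim is to lift the result of \cite{SZZ2} to Q4 and to free it from assumptions on solvability. This is done in Theorem \ref{T1}. Our second aim is the converse, which was not considered in \cite{SZZ1,SZZ2,SKZZ}. Theorem \ref{T2} shows that the formulation produces every regular solution of Q4, with no decay or periodicity condition. In particular it covers generic initial data.

Several ingredients come from earlier work. Spectral Wronskians are due to Jaulent and Manna (see \cite{JMM}) and were used on the lattice in \cite{SZZ1}. The symmetry of our matrices and the kernel in Sec.\ref{sec-4} go back to the theory of the Landau-Lifshitz equation \cite{Sklyanin,Mikhailov}. Rank two bundles on an elliptic curve underlie the continuous Krichever-Novikov equation \cite{KN}, which has also been studied by loop algebra and algebro-geometric methods \cite{GM,Novikov}.

Sec.\ref{sec-2} revisits the NQC case and recalls the Lax matrix of Q4. Sec.\ref{sec-3} introduces the new Dbar problem and contains both theorems. Sec.\ref{sec-4} treats soliton solutions, and Sec.\ref{sec-5} concludes. Appendix \ref{app-A} proves solvability, and Appendix \ref{app-B} constructs the Dbar data of a given solution.

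\section{The NQC variable and the Lax matrix of Q4}\label{sec-2}

\subsection{The Dbar problem for the NQC equation}\label{sec-21}

The problem studied in \cite{SZZ2} is
\begin{equation}\label{old}
\db\phi(p)=\phi(-p)R(p)-2\pi\ii\,\delta(p+b),\qquad
R=\Big(\frac{\alpha-p}{\alpha+p}\Big)^n\Big(\frac{\beta-p}{\beta+p}\Big)^mR_0(p),
\end{equation}
with $\phi\to0$ at infinity. The $\delta$ term gives $\phi$ a simple pole at $-b$ with residue $1$. We take $R_0$ to be smooth with compact support, or a finite sum of point masses at points $-k_j$ with $k_i+k_j\ne0$. Its support avoids $\pm a,\pm b,\pm\alpha,\pm\beta$. Write $\phi=v/p+O(p^{-2})$.

It is shown in \cite{SZZ2} that $\phi$ satisfies a Lax pair built from ratios of shifts of $v$, and that $S=\frac1{a+b}-\phi(a)$ solves the NQC equation
\[
\frac{1+(\alpha-a)\wh S-(\alpha+b)\wh{\wt S}}{1+(\beta-a)\wt S-(\beta+b)\wh{\wt S}}
=\frac{1+(\beta-b)S-(\beta+a)\wh S}{1+(\alpha-b)S-(\alpha+a)\wt S}.
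\]
The proof assumes that $\db\chi(p)=\chi(-p)R(p)$ has no nonzero solution $\chi$ decaying at infinity. \emph{This assumption holds automatically wherever $v\wt v\neq0$}, a condition that the Lax pair requires anyway.

To see this, put $[f,g]=f(p)g(-p)-f(-p)g(p)$ and take $g=(\alpha+p)\wt\phi$. Away from $-b$, the functions $\chi,\phi,g$ solve the same homogeneous equation, so the Dbar terms cancel in their brackets. Each bracket is therefore odd and rational, has at most simple poles at $\pm b$, and decays at infinity. So it is a multiple of $p/(p^2-b^2)$.

Since $[\chi,\phi]=O(p^{-2})$, this bracket vanishes, and its residue at $b$ gives $\chi(b)=0$. Then $[\chi,g]$ has no poles and vanishes too. On the other hand, $[\phi,g]=2v\wt v\,p/(p^2-b^2)$. The identity $\chi[\phi,g]=\phi[\chi,g]-g[\chi,\phi]$ now yields $\chi=0$.

Thus brackets can take the place of a uniqueness assumption. We shall use them in this way for Q4.

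\subsection{The Lax matrix of Q4}\label{sec-22}

Let $\mathrm{Im}\,\omega>0$ and $\Lambda=\pi\mathbb{Z}+\omega\mathbb{Z}$. The Jacobi theta functions $\theta_1,\theta_4$ of nome $e^{2\ii\omega}$ satisfy
\begin{gather*}
\theta_1(\la+\pi)=-\theta_1(\la),\qquad \theta_4(\la+\pi)=\theta_4(\la),\\
\theta_1(\la+\omega)=\mu(\la)\theta_4(\la),\qquad\theta_4(\la+\omega)=\mu(\la)\theta_1(\la),\qquad \mu(\la)=\ii e^{-\ii(\la+\omega/2)}.
\end{gather*}
Set $s=\theta_1/\theta_4$ and $\vartheta=\theta_1\theta_4$. Then $s(\la+\pi)=-s(\la)$ and $s(\la+\omega)=1/s(\la)$, and $\vartheta$ has simple zeros exactly on $\Lambda$.

We represent $u=u_1/u_2\in\mathbb{P}^1$ by $\bu=(u_1,u_2)^T$, and bold arguments indicate the homogenised form of a polynomial. We write $\ip{\bx}{\bs y}=x_1y_2-x_2y_1$. Thus $\bs y\ip{\cdot}{\bu}$ is the matrix $\bx\mapsto\bs y\ip{\bx}{\bu}$.

For $\alpha\notin\Lambda$, put $q=s(\la)$ and $r=s(\alpha-\la)$. The Lax matrix of Q4 (cf.\ \cite{Nijhoff}) is the homogenised form of
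\begin{equation}\label{L}
L_\alpha(\la;u,\wt u)=\frac{\theta_4(\la-\alpha)}{\theta_1(\la)}
\begin{pmatrix} qu+r\wt u&-s_\alpha(u\wt u+qr)\\ s_\alpha(1+qr\,u\wt u)&-(q\wt u+ru)\end{pmatrix}.
\end{equation}
It is related to \eqref{Q4} by
\begin{equation}\label{LQ}
\ip{\bs y}{L_\alpha\bx}=\frac{\theta_4(\la-\alpha)}{\theta_1(\la)}\,\cQ_{\alpha,\la}(\bu,\wt\bu,\bx,\bs y).
\end{equation}
Its poles are at most simple and lie on $\Lambda$. Substitution gives
\begin{equation}\label{Lval}
\operatorname*{Res}_{\la=0}L_\alpha=\frac{\theta_1(\alpha)}{\theta_1'(0)}\,\wt\bu\ip{\cdot}{\bu},\qquad
L_\alpha(\alpha)=\frac{\theta_4(0)}{\theta_4(\alpha)}\,\bu\ip{\cdot}{\wt\bu}.
\end{equation}
Introduce the biquadratic
\[
h_\alpha(u,\wt u)=s_\alpha^2(1+u^2\wt u^2)-u^2-\wt u^2+2\frac{s'(\alpha)}{s'(0)}u\wt u .
\]
The addition formula $h_\alpha(q,-r)=0$ gives
\begin{equation}\label{det}
\det L_\alpha=-\frac{\vartheta(\la-\alpha)}{\vartheta(\la)}\,h_\alpha(\bu,\wt\bu).
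\end{equation}

Let $\sigma_1,\sigma_3$ be the Pauli matrices. We say that a $2\times2$ matrix function $X$ has \emph{type $\gamma$} if
\[
X(\la+\pi)=\sigma_3X(\la)\sigma_3,\qquad X(\la+\omega)=e^{\ii\gamma}\sigma_1X(\la)\sigma_1 .
\]
Under $\la\to\la+\pi$, the functions $q,r$ and the prefactor in \eqref{L} change sign. Under $\la\to\la+\omega$, $q$ and $r$ are inverted and the prefactor is multiplied by $-e^{\ii\alpha}qr$. Hence $L_\alpha$ has type $\alpha$.

\begin{lemma}\label{Liou}
An entire matrix of type $\gamma$ is zero if $\gamma\notin\Lambda$. It is a constant multiple of $I$ if $\gamma=0$.
\end{lemma}
\begin{proof}
Expand $X=\sum_jX_je^{\ii j\la}$. Then $e^{\ii(j\omega-\gamma)}X_j=\sigma_1X_j\sigma_1$, so $X_j\ne0$ forces $\gamma\in j\omega+\pi\mathbb{Z}$. For $\gamma=0$ only $X_0$ survives, and it commutes with $\sigma_1$ and $\sigma_3$.
\end{proof}

\section{Formulating Q4 from a single eigenfunction}\label{sec-3}

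We work on $\mathbb{Z}^d$, $d\ge2$, with sites $\bn=(n_1,\dots,n_d)$, unit vectors $\bs e_i$ and spacing parameters $\alpha_i$. The points $0,\alpha_1,\dots,\alpha_d$ are distinct modulo $\Lambda$. The tilde and hat refer to any two of the directions.

A solution $u:\mathbb{Z}^d\to\mathbb{P}^1$ of Q4 is called \emph{regular} if, for all $\bn$ and $i$,
\begin{equation}\label{reg}
h_{\alpha_i}(\bu_{\bn},\bu_{\bn+\bs e_i})\neq0,\qquad u_{\bn+\bs e_i}\ne u_{\bn-\bs e_i}.
\end{equation}

\subsection{A Dbar problem on a double cover of the torus}

Choose $t$ different from $0$ and the $\alpha_i$ modulo $\Lambda$, and put $\xi_0=(t+\pi)/2$. The spectral parameter will be a point $P$ of the Riemann surface
\[
\Gamma=\{P=(\la,z)\in\mathbb{C}^2:\ z^2=\vartheta(\la)\vartheta(\la-t)\}.
\]
The lattice $\Lambda$ acts on $\Gamma$ by
\[
P+\pi=(\la+\pi,-z),\qquad P+\omega=(\la+\omega,-\mu(\la-\xi_0)^2z).
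\]
This action commutes with the involution $P^*=(\la,-z)$. The quotient $\Gamma/\Lambda$ has genus two and is a double cover of $\mathbb{C}/\Lambda$ branched over $0$ and $t$. At the branch points $z$ is a local coordinate.

Let $O=(0,0)$ and fix a point $A_i\in\Gamma$ above each $\alpha_i$. We write $A$ and $B$ for the points belonging to the tilde and hat directions. Define
\[
\nu=\sum_in_i,\qquad \xi=\xi_0+\sum_in_i\alpha_i,\qquad
\Pi(\la)=\prod_i\Big(\frac{\vartheta(\la-\alpha_i)}{\vartheta(\la)}\Big)^{n_i}.
\]

The Dbar data $R$ are independent of $\bn$. We call $R$ \emph{admissible} if it is a smooth $\Lambda$-periodic function on $\Gamma$ that vanishes near the branch points and is flat (vanishes to infinite order) at all $A_i$ and $A_i^*$.

Admissible data may also contain finitely many point masses. A mass $\rho_j\neq0$ at $K_j^*$, where $K_j=(\kappa_j,z_j)$, means that $\phi$ is holomorphic at $K_j$ and has at most a simple pole at $K_j^*$, with residue $\rho_j\phi(K_j)$ in $\la$. The $\kappa_j$ must differ from each other and from $0,t,\alpha_i$ modulo $\Lambda$, and the smooth part of $R$ must vanish near $K_j$ and $K_j^*$.

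With $\db=\partial/\partial\bar\la$, we look for a scalar function $\phi$ on $\Gamma$ such that
\begin{subequations}\label{D}
\begin{gather}
\db\phi(P)=\phi(P^*)R(P),\label{Da}\\
\phi(P+\pi)=\phi(P),\qquad \phi(P+2\omega)=-e^{-2\ii(\la-\xi+\omega)}\phi(P),\label{Db}\\
(\la-\alpha_i)^{-n_i}\phi\ \text{ is smooth at }A_i,\qquad z^{\nu}\phi\ \text{ is holomorphic at }O.\label{Dc}
\end{gather}
\end{subequations}
The local conditions are also imposed at all $\Lambda$-translates, and $\phi$ is smooth elsewhere. Appendix \ref{app-A} proves that \eqref{D} has a nonzero solution at every site.

\begin{remark}
Multiply the solution of \eqref{old} by $(\alpha+p)^n(\beta+p)^m$. It then solves a Dbar equation with the constant data $R_0$, and has orders $n,m,-1$ at $-\alpha,-\beta,-b$ and $1-n-m$ at infinity. So \eqref{D} with $d=3$ and $n_3=-1$ is the elliptic counterpart of \eqref{old}. The pole at $A_3$ corresponds to the inhomogeneous term, and $O$ corresponds to $p=\infty$.
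\end{remark}

From the single function $\phi$ we form
\begin{equation}\label{U}
U(P)=\frac{\phi(P+\omega)}{\mu(\la-\xi)\,\phi(P)},\qquad
\bphi(P)=\begin{pmatrix}\phi(P+\omega)/\mu(\la-\xi)\\ \phi(P)\end{pmatrix}.
\end{equation}
Both components of $\bphi$ satisfy \eqref{Da} and \eqref{Dc}, while \eqref{Db} is equivalent to
\begin{equation}\label{mult}
\bphi(P+\pi)=-\sigma_3\bphi(P),\qquad \bphi(P+\omega)=\mu(\la-\xi)\sigma_1\bphi(P).
\end{equation}
Our candidate for the Q4 variable is the leading coefficient in the expansion at $O$,
\begin{equation}\label{exp}
\bphi(P)=z^{-\nu}\big(\bu+z\bu^{(1)}+\cdots\big).
\end{equation}
When $\bu\neq0$, this says that $u=U(O)$.

\subsection{The Lax pair}\label{sec-32}

For solutions $f,g$ of \eqref{Da}, put $[f,g]=f(P)g(P^*)-f(P^*)g(P)$. The expression
\[
\db\big(f(P)g(P^*)\big)=R(P)f(P^*)g(P^*)+R(P^*)f(P)g(P)
\]
is symmetric in $f$ and $g$, so $\db[f,g]=0$. The residues at a point mass cancel for the same reason. As $[f,g]$ is odd in $z$, the quotient $[f,g]/z$ is a meromorphic function of $\la$ with no pole at $t$.

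Let $\phi$ solve \eqref{D} at $\bn$, and let $\phi^\sharp$ solve it either at $\bn$ or at the tilde-shifted site. Write $\Phi=(\bphi(P),\bphi(P^*))$, and define $\Phi^\sharp$ likewise. Consider $W=\Phi^\sharp\adj\Phi/(z\Pi)$, that is,
\begin{equation}\label{W}
W=\frac{\bphi^\sharp(P)\ip{\cdot}{\bphi(P^*)}-\bphi^\sharp(P^*)\ip{\cdot}{\bphi(P)}}{z\,\Pi(\la)} .
\end{equation}
The entries of the numerator are brackets, so $W$ is meromorphic in $\la$. By \eqref{Dc} it has no pole at $\alpha_i$, and hence its poles lie on $\Lambda$.

The multipliers of $z\Pi$ are $-1$ and $-\mu(\la-\xi)^2$, which are the determinants of those in \eqref{mult}. Therefore $W$ has type $0$ in the first case and type $\alpha$ in the second. Near $O$, the functions $z\Pi$ and $\la$ have exact orders $1-2\nu$ and $2$ in $z$.

Suppose first that the two sites coincide. The numerator of \eqref{W} is odd and $O(z^{-2\nu})$, hence $O(z^{1-2\nu})$. So $W$ is entire, and it is a constant scalar by Lemma \ref{Liou}. Taking $\phi^\sharp=\phi$, we find a constant $\tau=\tau_{\bn}$ such that
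\begin{equation}\label{tau}
\ip{\bphi(P)}{\bphi(P^*)}=\tau\,z\,\Pi(\la).
\end{equation}
By \eqref{exp}, $\tau$ is a nonzero multiple of $\ip{\bu}{\bu^{(1)}}$. In both cases \eqref{W} gives $W\bphi=\tau\bphi^\sharp$. Consequently, if $\tau\ne0$, every solution at $\bn$ is a constant multiple of $\phi$.

Now let $\phi^\sharp=\wt\phi$. The numerator of \eqref{W} begins with $2(-1)^\nu z^{-2\nu-1}\,\wt\bu\ip{\cdot}{\bu}$. So $W$ has at most a simple pole at $0$, with residue a nonzero constant times $\wt\bu\ip{\cdot}{\bu}$. By \eqref{Lval}, there is a constant $\eta\neq0$ such that $W-\eta L_\alpha$ is entire. This difference has type $\alpha$, so Lemma \ref{Liou} gives
\begin{equation}\label{WL}
W=\eta\,L_\alpha(\la;\bu,\wt\bu).
\end{equation}
Applying \eqref{WL} to $\bphi$, and taking its determinant with the help of \eqref{det}, we obtain
\begin{equation}\label{Lax}
\tau\,\wt\bphi=\eta\,L_\alpha(\la;\bu,\wt\bu)\,\bphi,\qquad \tau\wt\tau=-\eta^2h_\alpha(\bu,\wt\bu).
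\end{equation}
The same holds in every direction. Thus $\bphi$ is an eigenfunction of the Lax pair of Q4. Moreover, $\tau$ realises the familiar factorisation of $h_\alpha$ into vertex fields (see \cite{Atkinson}).

\subsection{The Q4 equation}

Whether or not $\tau$ vanishes, \eqref{Lax} implies $\ip{\wt\bphi}{L_\alpha\bphi}=0$. In view of \eqref{LQ}, this reads
\begin{equation}\label{BT}
\cQ_{\alpha,\la}\big(\bu,\wt\bu,\bphi(P),\wt\bphi(P)\big)=0 .
\end{equation}
Let $m$ be the coordinate in the hat direction, and put $\bs b=\lim_{P\to B}(\la-\beta)^{-m}\bphi(P)$. Dividing \eqref{BT} by $(\la-\beta)^{2m}$ and letting $P\to B$ gives
\begin{equation}\label{Qb}
\cQ_{\alpha,\beta}(\bu,\wt\bu,\bs b,\wt{\bs b})=0 .
\end{equation}

To identify $\bs b$, evaluate the hat version of \eqref{WL} at $B$. The first term of \eqref{W} drops out, because $\wh\bphi$ has order at least $m+1$ there. By \eqref{Lval}, what remains is
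\begin{equation}\label{key}
\wh\bphi(B^*)\ip{\cdot}{\bs b}=\eta'\,\bu\ip{\cdot}{\wh\bu},\qquad \eta'\ne0 .
\end{equation}
Suppose that $\bu,\wt\bu,\wh\bu,\wh{\wt\bu}$ are all nonzero. Then \eqref{key} and its tilde shift show that $\bs b$ and $\wt{\bs b}$ are nonzero multiples of $\wh\bu$ and $\wh{\wt\bu}$. So \eqref{Qb} becomes
\begin{equation}\label{Qhom}
\cQ_{\alpha,\beta}(\bu,\wt\bu,\wh\bu,\wh{\wt\bu})=0 .
\end{equation}
If one of the four vectors is zero, \eqref{Qhom} holds by multilinearity.

Assume now that $\tau$ vanishes nowhere. Then $\bu\ne0$, and $h_\alpha\ne0$ by \eqref{Lax}. According to \eqref{key}, $\bs b$ and $\bphi(B^*)$ represent the forward and backward hat shifts of $u$. These two vectors are independent by \eqref{tau}. Hence $u$ is regular.

Finally, let $P$ not lie above $0,t,\alpha_i,\kappa_j$ modulo $\Lambda$. Equations \eqref{Qhom} and \eqref{BT} hold on the bottom and side faces of a cube whose top vertices carry $U(P)$ and its shifts. Q4 is consistent around the cube \cite{ABS}, so it holds on the top face for generic initial data. By \eqref{det} and regularity, the remaining vertices are obtained by invertible M\"obius maps and depend continuously on the initial data. The top equation therefore holds for our data as well.

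We have proved the following.

\begin{theorem}\label{T1}
Let $R$ be admissible. The problem \eqref{D} has a nonzero solution at every site. Choose one at each site in any way, and define $\bu$ and $\tau$ by \eqref{exp} and \eqref{tau}.
\begin{enumerate}
\item The Lax equations \eqref{Lax} and the Q4 equation \eqref{Qhom} hold everywhere.
\item At a site where $\tau\neq0$, the solution is unique up to a constant factor.
\item If $\tau$ vanishes nowhere, then
\[
u=\lim_{P\to O}\frac{\phi(P+\omega)}{\mu(\la-\xi)\,\phi(P)}
\]
is a regular solution of Q4. Moreover, $U(P)$ solves Q4 for every $P$ not lying above $0,t,\alpha_i,\kappa_j$ modulo $\Lambda$.
\end{enumerate}
\end{theorem}

The arguments are local on the lattice. They also apply when some of the $n_i$ are frozen, for instance when $n_3=-1$.

\subsection{The converse}

Let $u$ be any regular solution of Q4, with nonzero representatives $\bu$. On an elementary quadrilateral, consider
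\[
T'=L_\alpha(\la;\wh\bu,\wh{\wt\bu})L_\beta(\la;\bu,\wh\bu),\qquad
T''=L_\beta(\la;\wt\bu,\wh{\wt\bu})L_\alpha(\la;\bu,\wt\bu).
\]
By \eqref{Lval}, the double poles at $0$ cancel in both products. By \eqref{det}, the matrices $\la T'$ and $\la T''$ are then invertible at $0$.

At $\la=\alpha$, the determinant of $T''$ has a simple zero and the kernel of $T''$ is spanned by $\wt\bu$. By \eqref{LQ} and \eqref{Lval}, $T'(\alpha)\wt\bu$ is proportional to $\cQ_{\beta,\alpha}(\bu,\wh\bu,\wt\bu,\wh{\wt\bu})\,\wh\bu$, which is zero. Likewise, both products annihilate $\wh\bu$ at $\la=\beta$. Hence $T'T''^{-1}$ is entire of type $0$, and so it is a nonzero constant scalar.

It follows that the product $T_{\bn}(\la)$ of the matrices $L^{\pm1}$ along a lattice path from $0$ to $\bn$ is independent of the path, up to a constant factor. It has type $\xi-\xi_0$, and its determinant is a nonzero multiple of $\Pi$.

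Appendix \ref{app-B} constructs a smooth admissible $R$ and a solution $\phi_0$ of \eqref{D} at $\bn=0$ with three properties:
\begin{itemize}
\item[(a)] $\ip{\bphi_0(P)}{\bphi_0(P^*)}=z$;
\item[(b)] $\bphi_0(O)=\bu_0$, the given value at the origin;
\item[(c)] for all $\bn$ and $i$, the function $(\la-\alpha_i)^{-n_i}T_{\bn}\bphi_0$ is smooth at $A_i$, and $T_{\bn}\bphi_0$ is smooth at $A_i^*$.
\end{itemize}
Put $\bphi=T_{\bn}\bphi_0$. Since $T_{\bn}$ is meromorphic in $\la$, this vector satisfies \eqref{Da}. It also satisfies \eqref{mult}, the conditions at the $A_i$, and \eqref{tau} with $\tau\ne0$.

It remains to check that \eqref{exp} holds with the given $\bu$, up to a nonzero factor. This is true at the origin by (b). If it is true at some site, then $\ip{\bu}{\bu^{(1)}}\neq0$ there by \eqref{tau}, and \eqref{Lval} gives
\[
L_\alpha\bphi=z^{-\nu-1}\big(\eta_1\ip{\bu^{(1)}}{\bu}\,\wt\bu+O(z)\big),\qquad\eta_1\neq0 .
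\]
For a backward step, we have $L_\alpha^{-1}=\eta_2\,\bu\ip{\cdot}{\wt\bu}+O(z^2)$ with $\eta_2\ne0$. Therefore
\[
L_\alpha^{-1}\wt\bphi=z^{-\nu}\big(\eta_2\ip{\wt\bu^{(1)}}{\wt\bu}\,\bu+O(z)\big).
\]
Induction along lattice paths completes the proof of our second result.

\begin{theorem}\label{T2}
Let $u$ be a regular solution of Q4 on $\mathbb{Z}^d$. For every choice of $t$ and of the points $A_i$, there is a smooth admissible $R$ for which $\tau$ vanishes nowhere and $u=U(O)$. Thus the regular solutions of Q4 are exactly the solutions described in part 3 of Theorem \ref{T1}.
\end{theorem}

\begin{remark}
For $d=2$, each of the countably many conditions \eqref{reg} says that a rational function of the initial values on the two axes is nonzero. None of these functions vanishes identically, since regular solutions exist (see the end of Appendix \ref{app-A}). So Theorem \ref{T2} covers generic initial data.
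\end{remark}

\section{Soliton solutions}\label{sec-4}

Let $\psi$ solve \eqref{D} for smooth background data $R^0$, with nowhere vanishing $\tau^0$. Denote the associated quantities by $\bpsi,\Psi,u^0,U^0$, and put $\Delta(P)=\ip{\bpsi(P)}{\bpsi(P^*)}$.

With $\zeta_k=\theta_k'/\theta_k$, define for a constant matrix $X$
\[
\cK(\la)X=\begin{pmatrix}\zeta_1X_{11}+\zeta_4X_{22}&s'(0)\,(X_{12}/s+sX_{21})\\ s'(0)\,(X_{21}/s+sX_{12})&\zeta_4X_{11}+\zeta_1X_{22}\end{pmatrix}.
\]
This is Sklyanin's elliptic $r$-matrix \cite{Sklyanin}, supplemented by a scalar part. It is odd in $\la$, has poles only on $\Lambda$, and equals $X/\la+O(\la)$ near $0$. It has type $0$, except for an additive term $-\ii(\tr X)I$ under $\la\to\la+\omega$. Multiplying out shows that $\tr\big((\cK(\la)X)\adj Y\big)$ is symmetric in $X$ and $Y$.

Our Cauchy kernel is the $2\times2$ matrix $C(P,P')$ given by
\[
C(P,P')\bx=\Big(\cK(\la-\la')\big(\bx\ip{\cdot}{\bpsi(P')}\big)\Big)\bpsi(P).
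\]

First let $R$ be smooth and let $\phi$ solve \eqref{D}. As in Sec.\ref{sec-32}, $G=\Phi\Psi^{-1}$ is a smooth function of $\la$ of type $0$. From \eqref{Da} we get
\[
\db G=X(P)+X(P^*),\qquad X(P)=\frac{R(P)-R^0(P)}{\Delta(P)}\,\bphi(P^*)\ip{\cdot}{\bpsi(P^*)}.
\]
Since $\tr G$ is doubly periodic, $\tr\db G$ has zero integral over a period parallelogram $F$. So $\frac1\pi\int_F\cK(\la-\la')\,\db G(\la')\,\mathrm{d}^2\la'$ has type $0$, where $\mathrm{d}^2\la'$ is the area element. By Lemma \ref{Liou} it differs from $G$ by a constant $g_0I$. We arrive at the linear integral equation
\begin{equation}\label{int}
\bphi(P)=g_0\bpsi(P)+\frac1\pi\int C(P,P'^*)\,\bphi(P'^*)\,\frac{R(P')-R^0(P')}{\Delta(P')}\,\mathrm{d}^2\la',
\end{equation}
where $P'$ runs over the part of $\Gamma$ above $F$.

For $N$-soliton solutions, let $R$ be $R^0$ together with masses $\rho_1,\dots,\rho_N$ at $K_1^*,\dots,K_N^*$. Write $\bpsi_j=\bpsi(K_j)$, and try
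\[
\bphi=G\bpsi,\qquad G=I+\sum_{j=1}^N\cK(\la-\kappa_j)X_j,\qquad X_j=\bx_j\ip{\cdot}{\bpsi_j}.
\]
This $\bphi$ is holomorphic at $K_i$, with
\[
\bphi(K_i)=\bpsi_i+\ip{\partial_\la\bpsi(K_i)}{\bpsi_i}\,\bx_i+\sum_{j\ne i}C(K_i,K_j)\bx_j .
\]
Its residue at $K_i^*$ is $-\Delta(K_i)\bx_i$. The residue conditions therefore read
\begin{equation}\label{sys}
D_i\bx_i+\sum_{j\ne i}C(K_i,K_j)\bx_j=-\bpsi_i,\qquad
D_i=\frac{\Delta(K_i)}{\rho_i}+\ip{\partial_\la\bpsi(K_i)}{\bpsi_i}.
\end{equation}

For \eqref{mult} we also need $\sum_i\tr X_i=0$, and this is automatic. Indeed, $\adj X_i=\bpsi_i\ip{\bx_i}{\cdot}$. Applying $\ip{\bx_i}{\cdot}$ to \eqref{sys} and summing over $i$ gives
\[
-\sum_i\tr X_i=\sum_{i\ne j}\tr\big((\cK(\kappa_i-\kappa_j)X_j)\adj X_i\big)=0,
\]
because the summand is antisymmetric in $i$ and $j$.

Let $\bs M$ be the $2N\times2N$ matrix of the system \eqref{sys}. Let $\bs c$ be the column formed by $\bpsi_1,\dots,\bpsi_N$, and put $\bs r(P)=(C(P,K_1),\dots,C(P,K_N))$. Then
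\begin{equation}\label{sol}
\bphi(P)=\bpsi(P)-\bs r(P)\bs M^{-1}\bs c,\qquad \bu=G(0)\bu^0 .
\end{equation}
This is the Q4 counterpart of the Cauchy matrix formula in \cite{SZZ2}. At each site, $\det\bs M$ and $\tau$ are rational in the $\rho_j$. Neither vanishes identically, since $D_j\to\infty$ and $G\to I$ as all $\rho_j\to0$. So \eqref{sol} gives a regular solution for generic masses. Solitons of Q4 were first found in \cite{AHN,AN}; here they come from one linear system.

For $N=1$, put $\kappa=\kappa_1$ and $w=U^0(K_1)$. Then \eqref{sol} becomes
\[
u=u^0+\frac{h_\kappa(u^0,w)}{\dfrac{s_\kappa}{s'(0)}\Big(\partial_\la U^0(K_1)+\dfrac{\psi(K_1^*)}{\rho_1\psi(K_1)}\big(w-U^0(K_1^*)\big)\Big)-\dfrac12\,\partial_{u^0}h_\kappa(u^0,w)} .
\]

The simplest background is $R^0=0$, with $d=3$, $n_3=-1$ and $A_3$ generic (see Appendix \ref{app-A}). In this case $z\bpsi/\vartheta$ has the multipliers and the order at $O$ of a solution shifted in a direction with parameter $t$. The derivation of \eqref{BT} applies to it and gives
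\[
\cQ_{t,\la}(u^0,u^0,U^0,U^0)=0 .
\]
Thus $U^0(P)$ and $U^0(P^*)$ are the roots of a quadratic equation. Letting $P$ tend to $A$ and to $B$ shows that $u^0$ is a fixed point of the B\"acklund transformation with parameter $t$. This is the condition that defines the seed solution of \cite{AHN}, where it is solved in Jacobi functions.

\section{Concluding remarks}\label{sec-5}

We have formulated the Q4 variable by a single eigenfunction of the Dbar problem \eqref{D}, and shown that all regular solutions are obtained. The proof applies Liouville's theorem to spectral Wronskians and needs no uniqueness assumption. The same idea removes that assumption from the NQC formulation of \cite{SZZ2}.

The chain of eigenfunction equations described in \cite{SZZ2} leads from the lattice potential KdV equation through the modified equation to the NQC equation. At the level of Q4, the eigenfunction ratio $U(P)$ satisfies Q4 again, so this step gives no new equation.

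Three points remain open here. Many data $R$ give the same $u$, so Theorem \ref{T2} is not an inverse scattering transform, for which one would have to select canonical data. The converse does not cover solutions that violate \eqref{reg}. Finally, we treated \eqref{old} directly, and have not carried out the limit from \eqref{D} to \eqref{old} as the elliptic curve degenerates.

\appendix

\section{Solvability of the Dbar problem}\label{app-A}

Fix $\bn$. Let $\mathcal V$ be the sheaf on $\mathbb{C}/\Lambda$ whose sections over an open set are the $\Lambda$-periodic solutions $f$ of \eqref{Da} and \eqref{Dc} above that set. It is a module over the holomorphic functions of $\la$. Near every point it has a basis $f,g$ for which $[f,g]/(z\Pi)$ is holomorphic and nonzero:
\begin{itemize}
\item At an ordinary point, the row $(f(P),f(P^*))$ satisfies a linear Dbar system with smooth coefficients. Such a system locally has a smooth invertible matrix solution \cite{KM}, whose rows form a basis.
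\item At $\alpha_i$, the same applies to $((\la-\alpha_i)^{-n_i}f(P),f(P^*))$. The coefficients stay smooth because $R$ is flat at $A_i$ and $A_i^*$.
\item At $0$ take $z^{-\nu},z^{1-\nu}$, and at $t$ take $1,z$.
\item At $\kappa_j$, take the rows $(1,\rho_j/(\la-\kappa_j))$ and $(0,1)$.
\end{itemize}
So $\mathcal V$ is a holomorphic vector bundle of rank two.

Let $\mathcal E$ be the rank two bundle on $\mathbb{C}/\Lambda$ defined by the multipliers \eqref{mult}. The solutions of \eqref{D} are the global sections of $\mathcal E\otimes\mathcal V$. The line bundle $\det\mathcal E$ has the section $\vartheta(\la-\xi+\pi/2)$, and hence has degree one. By Lemma \ref{Liou}, $\mathcal E$ has only scalar endomorphisms, so it is indecomposable. Since $z\Pi$ has the multipliers of $\det\mathcal E$, the pairing $[f,g]/(z\Pi)$ identifies $\det\mathcal V$ with $\det\mathcal E^*$.

We use Atiyah's theorem \cite{Atiyah}: on an elliptic curve, an indecomposable bundle of rank two and odd degree is determined up to isomorphism by its determinant. If $\mathcal V$ is indecomposable, there is thus an isomorphism $\mathcal E^*\to\mathcal V$. It is a solution of \eqref{D}, and its determinant $\tau$ is nonzero.

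Otherwise $\mathcal V$ is a sum of two line bundles whose degrees add up to $-1$. One of them, $\mathcal L$, has degree at least $0$. Then $\deg(\mathcal E\otimes\mathcal L)=1+2\deg\mathcal L>0$, and $\mathcal E\otimes\mathcal L$ has a nonzero section by the Riemann-Roch theorem. In both cases \eqref{D} has a nonzero solution.

Now let $R=0$, and suppose that $\mathcal V$ splits. A meromorphic section of $\mathcal L$ is a meromorphic function on $\Gamma/\Lambda$. Its divisor is at least $\sum_in_i(A_i-O)$ plus the pull-back of a divisor of degree $\deg\mathcal L\ge0$. Comparing degrees forces equality. The differential
\begin{equation}\label{Om}
\Omega=\vartheta(\la-t/2)\,\frac{\mathrm{d}\la}{z}
\end{equation}
is holomorphic on $\Gamma/\Lambda$ and odd under $P\to P^*$, so a pull-back divisor does not contribute to its Abel sum. By Abel's theorem, $\sum_in_i\int_O^{A_i}\Omega$ is a period of $\Omega$.

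For $d=3$ and $n_3=-1$, this can happen at some $(n_1,n_2)$ only for countably many positions of $A_3$. For any other position $\tau$ vanishes nowhere, and Theorem \ref{T1} gives a regular solution on $\mathbb{Z}^2$.

\section{Construction of the Dbar data}\label{app-B}

We construct $R$ and $\phi_0$ with the properties (a)--(c) used for Theorem \ref{T2}.

\subsection{Formal solutions at the lattice parameters}

Fix a direction $i$, and put $\varepsilon=\la-\alpha_i$ and $\bu_j=\bu_{j\bs e_i}$. By \eqref{reg}, $(\bu_{j+1},\bu_{j-1})$ is a basis of $\mathbb{C}^2$, which we use at the site $j\bs e_i$. In these bases, \eqref{Lval} and \eqref{det} give
\[
L_{\alpha_i}(\la;\bu_j,\bu_{j+1})=\begin{pmatrix}\varepsilon a_j&\varepsilon b_j\\ \varepsilon c_j&d_j\end{pmatrix},
\]
with $a_j,b_j,c_j,d_j$ holomorphic at $\varepsilon=0$ and $a_j(0)d_j(0)\neq0$. The equations
\[
x_j=\varepsilon\,\frac{(a_j+b_jx_j)x_{j+1}-c_j}{d_j},\qquad
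y_{j+1}=\varepsilon\,\frac{a_jy_j+b_j}{d_j+\varepsilon c_jy_j}\qquad(j\in\mathbb{Z})
\]
determine formal series $x_j,y_j\in\varepsilon\mathbb{C}[[\varepsilon]]$ order by order, simultaneously for all $j$. They say that the above matrix acts by
\[
\binom{1}{x_j}\mapsto\varepsilon(a_j+b_jx_j)\binom{1}{x_{j+1}},\qquad
\binom{y_j}{1}\mapsto(d_j+\varepsilon c_jy_j)\binom{y_{j+1}}{1}.
\]
Both $a_j+b_jx_j$ and $d_j+\varepsilon c_jy_j$ are invertible series.

Put $\bs f_i^+=\bu_1+x_0\bu_{-1}$ and $\bs f_i^-=y_0\bu_1+\bu_{-1}$. These vectors are independent at $\varepsilon=0$. Compute $T_{\bn}$ along a path that follows the $i$-th axis first and then uses only the other directions. The later factors are holomorphic at $\alpha_i$, so
\begin{equation}\label{formal}
T_{\bn}\bs f_i^+\in\varepsilon^{n_i}\mathbb{C}[[\varepsilon]]^2,\qquad T_{\bn}\bs f_i^-\in\mathbb{C}[[\varepsilon]]^2\qquad\text{for all }\bn .
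\end{equation}

\subsection{A smooth interpolation}

Let $\bs g_1=(\theta_1(\la-\xi_0),\theta_4(\la-\xi_0))^T$, which never vanishes. Let $\bs g_2$ be the vector that is Hermitian-orthogonal to $\bs g_1$ and satisfies $\ip{\bs g_2}{\bs g_1}=\frac12$. Each multiplier $V$ in \eqref{mult} at $\bn=0$ is a scalar multiple of a unitary matrix. Hence $\bs g_2$ transforms by $V/\det V$, while $z$ transforms by $\det V$. It follows that $\bchi=\bs g_1+z\bs g_2$ is smooth, satisfies \eqref{mult} at $\bn=0$, and has $\ip{\bchi(P)}{\bchi(P^*)}=z$.

These properties persist if $\bchi$ is multiplied on the left by a smooth $SL_2(\mathbb{C})$-valued function of $\la$ of type $0$. As $SL_2(\mathbb{C})$ is connected, such a function can have arbitrary germs at finitely many points that are distinct modulo $\Lambda$. We may therefore arrange the following:
\begin{itemize}
\item $\bs g_1$ and $\bs g_2$ are constant near $\la=0$ and near $\la=t$, and $\bchi(O)=\bu_0$.
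\item The Taylor series of $\bchi$ at $A_i$ and $A_i^*$ are $\bs f_i^+$ and $z\bs f_i^-/\ip{\bs f_i^+}{\bs f_i^-}$, where $z$ is the branch at $A_i$. Here we use Borel's theorem that every formal power series is the Taylor series of a smooth function.
\item $\bchi$ is holomorphic above one further small disc $\mathcal D$.
\end{itemize}

\subsection{Removing the diagonal term}

Away from the branch points, $\bchi(P)$ and $\bchi(P^*)$ form a basis, so
\[
\db\bchi(P)=J(P)\bchi(P)+H(P)\bchi(P^*).
\]
The coefficients $J$ and $H$ are smooth and $\Lambda$-periodic. They vanish near the branch points and are flat at all $A_i,A_i^*$. Differentiating $\ip{\bchi(P)}{\bchi(P^*)}=z$ gives $J(P^*)=-J(P)$.

By Serre duality, the equation $\db f=J$ has a smooth solution on $\Gamma/\Lambda$ if and only if $J\,\mathrm{d}\bar\la$ integrates to zero against every holomorphic differential. These differentials are spanned by $\mathrm{d}\la$ and the form $\Omega$ in \eqref{Om}. The condition for $\mathrm{d}\la$ holds because $J$ is odd.

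To meet the condition for $\Omega$, let $P$ range over one sheet above $\mathcal D$. Multiply $(\bchi(P),\bchi(P^*))$ on the right by
\[
\begin{pmatrix}1&y\\x&1+xy\end{pmatrix},\qquad x,y\in C_c^\infty(\mathcal D),
\]
and extend the change by \eqref{mult}. On that sheet $J$ changes from $0$ to $-y\,\db x$, and on the other sheet to $y\,\db x$. So $\int J\,\mathrm{d}\bar\la\wedge\Omega$ changes by $-2\int_{\mathcal D}y\,\db x\;\mathrm{d}\bar\la\wedge\Omega$. For a fixed $x\not\equiv0$, a suitable $y$ gives this any value, and we choose it so that the total vanishes.

Now solve $\db f=J$, and replace $f$ by its odd part. Put
\[
\bphi_0=e^{-f}\bchi,\qquad R=e^{-2f}H .
\]
Then $R$ is admissible and $\db\bphi_0(P)=\bphi_0(P^*)R(P)$. Properties (a) and (b) hold because $f$ is odd.

Since $J$ is flat at $A_i$ and $A_i^*$, the Taylor series of $f$ at these points involve only $\varepsilon$. So the Taylor series of $\bphi_0$ there are scalar multiples of $\bs f_i^\pm$ by elements of $\mathbb{C}[[\varepsilon]]$. A smooth function whose Taylor series lies in $\varepsilon^k\mathbb{C}[[\varepsilon]]$ stays smooth after division by $\varepsilon^k$. Hence \eqref{formal} gives (c).

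\end{document}
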